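\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Optimal low-rank approximations of the Kalman filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data about a dynamical system arrive sequentially, the posterior
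distribution of the current state is often close to a low-rank update of its
prior distribution. Truncating this update after each assimilation step,
however, can lose an unbounded amount of information. We show that this loss
can be avoided in linear Gaussian state-space models, without assumptions of
stability, observability, or time invariance. We first construct a recursive
filter whose error covariance stays below $1+\theta$ times that of the Kalman
filter. At every time, its memory has exactly the smallest dimension that would
suffice if the whole data record were available. We then give a randomized
filter that reaches the same accuracy in expectation and never computes the
Kalman covariance. Given square roots of the prior covariance matrices, and for
$\theta=O(1/\log N)$, it needs on average $O(d\log N)$ model runs per step over
$N$ steps. Here $d$ is an effective rank of the exact prior-to-posterior update;
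the state dimension does not enter. Among methods that never underestimate the
covariance, this cost is optimal up to the logarithm. Randomization is
necessary: deterministic methods need a number of runs proportional to the
state dimension, even when $d\le2$.
\end{abstract}

\section{Introduction}\label{s:intro}

In sequential Bayesian inference, the unknown is the state of an evolving
system, and the object of interest is its distribution given all observations
made so far. For linear Gaussian models the Kalman filter computes this
distribution exactly. Its covariance recursion, however, takes a number of model
runs per step proportional to the state dimension $n$, which is out of reach
when the state is a discretized field. At the same time, observations are noisy
and sparse, and the dynamics erase part of what has been learned. The filtering
distribution may therefore differ appreciably from the prior in only a few
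directions, which change with time. One would like a filter whose cost is set by
the number of these directions.

For a single inversion this problem is well understood. Spantini et
al.~\cite{spantini} showed that the best rank-$r$ update of the prior
covariance, and the best rank-$r$ map from the data to the posterior mean, both
come from the leading eigenpairs of one matrix pencil. Their paper closes by
asking about infinite-dimensional, nonlinear, and sequential problems. The first
two directions have been developed in, e.g., \cite{carere,zahm}. The third has a
difficulty of its own. A recursive method cannot revisit what it has discarded,
and information that is negligible at every step can be dominant in total.
Applying the optimal static truncation after each step can be arbitrarily
inaccurate, even if the exact posterior is always very close to a rank-one
update of the prior.

In this paper we show that the static rank nevertheless governs the sequential
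problem. Let $\Gamma_t$ be the Kalman covariance at time $t$, and let
$\delta_{t,1}^2\ge\delta_{t,2}^2\ge\cdots$ be the eigenvalues that
\cite{spantini} associates with the inference of the state at time $t$ from all
data up to that time. A low-rank update of the prior that lies below
$(1+\theta)\Gamma_t$ must have rank at least $\#\{i:\delta_{t,i}^2\ge\theta\}$.
Our first result (Theorem~\ref{thm:opt}) is a single recursive filter that
attains this accuracy, with exactly this rank, at all times simultaneously.

That filter is designed from the exact matrices $\Gamma_t$, so it reduces only
the cost of processing the data. Our main result (Theorem~\ref{thm:main})
removes the need for $\Gamma_t$. We give a randomized one-pass filter whose mean
squared error, for \emph{every} linear function of the state and at \emph{every}
time, is at most $1+\theta$ times that of the Kalman filter. Over a horizon of
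$N$ steps, and for $\theta\le1/J$, its expected number of model runs per step is
at most
\[
 25\,J\,\max_{t\le N}\sum_i\min\{1,\delta_{t,i}^2/\theta\},
 \qquad J=\lfloor\log_2N\rfloor+1 .
\]
The filter uses no adjoint of the dynamics, and the covariance it reports is its
true error covariance. As is usual in the static case, we assume that square
roots of the prior covariance matrices are available. We also prove that the
cost is optimal up to the factor $J$, and that no deterministic method has a
comparable guarantee (Theorem~\ref{thm:lower}).

Earlier low-rank filters fall into two groups. Those in the first group take the
covariance itself, or its dynamically active part, to have low rank. They
include reduced-rank square root filters \cite{verlaan}, filters on a fixed
subspace \cite{farrell,solonen}, dynamical low-rank filters
\cite{schmidt,nobile,kazashi}, and ensemble filters. Majda and Tong
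\cite{majda1,majda2} proved long-time bounds on the Mahalanobis error of
inflated filters of this kind, under low-dimensionality and stability or
observability hypotheses. Filters in the second group write the covariance as
the prior covariance minus a low-rank matrix, and truncate that matrix at each
step \cite{pnev,saibaba,pfortner}. These are the closest predecessors of our
work. We take the format from them, and we share with \cite{pfortner} the
principle that discarded information should show up as additional posterior
variance. Deterministic truncation rules, however, are subject to our lower
bound. In control theory, the design of fixed-order estimators is usually posed
as a nonconvex problem and treated through necessary conditions
\cite{bernstein}. To our knowledge, no earlier filter is guaranteed to match the
Kalman filter within a factor $1+\theta$, for general time-varying dynamics, at
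a cost determined by the spectra $(\delta_{t,i}^2)$. Our constructions draw on
Hankel-norm approximation and on streaming algorithms; Sections~\ref{s:hankel}
and~\ref{s:stream} say what is borrowed.

Section~\ref{s:opt} sets up the problem and gives the optimal recursive filter,
whose structure is discussed in Section~\ref{s:prop}. Section~\ref{s:free}
presents the randomized filter and the lower bounds. Section~\ref{s:ex} works
out two examples, and Section~\ref{s:concl} states what remains open. Proofs
are in Appendix~\ref{s:proofs}.

\section{Optimal recursive approximation of the filtering distribution}
\label{s:opt}

Consider a zero-mean linear Gaussian state-space model on $\R^n$, with
transition matrices $F_t$ and nonsingular observation noise. By the \emph{prior}
at time $t$ we mean the distribution of the state at that time in the absence of
data. We assume that its covariance is nonsingular and write it as
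$L_tL_t^\top$. After multiplying the state by $L_t^{-1}$ and whitening the
observation noise, the model becomes
\begin{equation}\label{eq:model}
 x_t=A_tx_{t-1}+\eta_t,\qquad y_t=G_tx_t+\varepsilon_t,\qquad t=1,\dots,N,
\end{equation}
where $A_t=L_t^{-1}F_tL_{t-1}$, and where $x_0\sim\Nc(0,I)$,
$\eta_t\sim\Nc(0,I-A_tA_t^\top)$, and $\varepsilon_t\sim\Nc(0,I)$ are
independent. We use these coordinates throughout. In them every prior is
$\Nc(0,I)$ and $\|A_t\|\le1$. The last inequality is a consequence of the change
of variables; the original dynamics may be unstable.

The filtering distribution is $x_t\mid y_{1:t}\sim\Nc(\mu_t,\Gamma_t)$. Writing
$\Gamma_t=(I+H_t)^{-1}$, the Kalman recursion reads $H_0=0$ and
$H_t=\Rc_t(H_{t-1})$, where
\begin{equation}\label{eq:riccati}
 \Rc_t(H)=\left(A_t(I+H)^{-1}A_t^\top+I-A_tA_t^\top\right)^{-1}-I+G_t^\top G_t .
\end{equation}
The inference of $x_t$ from $y_{1:t}$ is a static linear Gaussian inverse
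problem, and $H_t\succeq0$ is the Hessian of its negative log-likelihood. The
eigenvalues of $H_t$ are thus the numbers $\delta_{t,i}^2$ of \cite{spantini}.
For $X\succeq0$ with eigenvalues $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$, and for
$\theta>0$, we define a numerical rank and an effective rank:
\begin{equation}\label{eq:ranks}
 r_\theta(X)=\#\{i:\lambda_i(X)\ge\theta\},\qquad
 d_\theta(X)=\sum_i\min\{1,\lambda_i(X)/\theta\}.
\end{equation}
We always have $r_\theta\le d_\theta$. The two are of the same order for small
$\theta$ when, for instance, $\lambda_i(X)\asymp i^{-\beta}$ with $\beta>1$.

\subsection{Defining the approximation class}
We consider filters that keep a few linear statistics of the data and update
them without looking back.

\begin{definition}[Recursive filters]
A \emph{recursive filter} with memory dimensions $(k_t)$, where $k_0=0$, is a
recursion
\[
 z_t=\Phi_tz_{t-1}+\Psi_ty_t,\qquad z_t\in\R^{k_t},
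\]
whose matrices do not depend on the data. Its output is the conditional
distribution $x_t\mid z_t\sim\Nc(\muh_t,\Gh_t)$.
\end{definition}

The matrix $\Gh_t$ is the true error covariance of $\muh_t$. It satisfies
$\Gamma_t\preceq\Gh_t\preceq I$ and belongs to $\Mc_{k_t}$, where
\[
 \Mc_k=\{I-KK^\top\succ0:\rank K\le k\}
\]
is the class of low-rank updates used in \cite{spantini}. A static approximation
may choose its element of $\Mc_k$ afresh at each time. A recursive filter must
form $z_t$ from $z_{t-1}$ and $y_t$ alone.

\subsection{Loss functions}
Our primary requirement is the matrix inequality
$\Gh_t\prec(1+\theta)\Gamma_t$. It does not depend on the choice of coordinates,
and it bounds the mean squared error of every linear quantity of interest. We
also consider the excess Bayes risk used in \cite{spantini}. Since
$\muh_t=\E(\mu_t\mid z_t)$, the vector $\mu_t-\muh_t$ has covariance
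$\Gh_t-\Gamma_t$, and so
\begin{equation}\label{eq:risk}
 \Ec_t:=\E\,\|\muh_t-\mu_t\|_{\Gamma_t^{-1}}^2=\tr(\Gamma_t^{-1}\Gh_t)-n ,
\end{equation}
where $\|v\|_X^2=v^\top Xv$. For the same reason, the Kullback--Leibler
divergence from the exact to the approximate filtering distribution, averaged
over the data, is $\frac12\ln\det(\Gamma_t^{-1}\Gh_t)\le\Ec_t/2$.

By \cite[Theorem~4.1]{spantini}, the smallest excess risk among all linear maps
of rank at most $r$ applied to the entire record $y_{1:t}$ is
$\sum_{i>r}\delta_{t,i}^2$. Hence every filter with $k_t\le r$ has
$\max_t\Ec_t\ge\epsilon_r$, where
\begin{equation}\label{eq:static}
 \epsilon_r=\max_{t\le N}\sum_{i>r}\delta_{t,i}^2 .
\end{equation}

\subsection{Optimality results}
The filter in the following theorem is constructed in Section~\ref{s:compute}.

\begin{theorem}[Optimal recursive approximation]\label{thm:opt}
Let $\theta>0$. For every model \eqref{eq:model} and every $t$:
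\begin{itemize}
\item[(i)] The recursive filter of Algorithm~\ref{alg:opt} satisfies
\[
 \Gh_t\prec(1+\theta)\Gamma_t\qquad\text{and}\qquad k_t=r_\theta(H_t).
\]
\item[(ii)] If $k<r_\theta(H_t)$, then no $\Gamma\in\Mc_k$ satisfies
$\Gamma\prec(1+\theta)\Gamma_t$. In particular, no $k$ linear statistics of
$y_{1:t}$ achieve this accuracy, whether or not they are computed recursively.
\item[(iii)] The filter in (i) has excess risk $\Ec_t\le\theta\,d_\theta(H_t)$.
\end{itemize}
\end{theorem}

The bounds at time $t$ involve only the spectrum at time $t$, regardless of how
many compressions have taken place. They also give a comparison with the static
benchmark \eqref{eq:static}.

\begin{corollary}[Bayes risk]\label{cor:risk}
Let $r\ge1$, $\epsilon_r>0$, and $\theta=\epsilon_r/r$. Then
$d_\theta(H_t)\le2r$, and Algorithm~\ref{alg:opt} has $k_t\le2r$ and
$\Ec_t\le2\epsilon_r$ for all $t$.
\end{corollary}

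\subsection{Computing the filter}\label{s:compute}
We represent the filter by a pair $(B,z)$, with $B\in\R^{n\times k}$, such that
$z\mid x_t\sim\Nc(B^\top x_t,I)$. Its output is then
\begin{equation}\label{eq:output}
 \Gh_t=(I+BB^\top)^{-1},\qquad \muh_t=B(I+B^\top B)^{-1}z .
\end{equation}
Two operations act on such pairs. \emph{Assimilation} at time $t$ is an exact
Kalman step:
\begin{equation}\label{eq:assim}
 W=I+B^\top B-(A_tB)^\top(A_tB),\qquad
 B\leftarrow\begin{bmatrix}A_tBW^{-1/2}&G_t^\top\end{bmatrix},\qquad
 z\leftarrow\begin{bmatrix}W^{-1/2}z\\ y_t\end{bmatrix}.
\end{equation}
It replaces $BB^\top$ by $\Rc_t(BB^\top)$. \emph{Compression against} a matrix
$X\succeq0$ is defined whenever the \emph{slack}
\begin{equation}\label{eq:slack}
 S(B,X)=(1+\theta)(I+BB^\top)-(I+X)
\end{equation}
is positive definite. Let the columns of $U$ be orthonormal eigenvectors of
\begin{equation}\label{eq:eig}
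 (1+\theta)\,B^\top S(B,X)^{-1}B
\end{equation}
associated with all eigenvalues greater than or equal to one. Compression
replaces $(B,z)$ by $(BU,U^\top z)$.

\begin{algo}[Optimal recursive filter]\label{alg:opt}
Start with $B$ and $z$ empty and $H_0=0$. For $t=1,2,\dots$:
\begin{enumerate}
\item Assimilate by \eqref{eq:assim}, and compute $H_t=\Rc_t(H_{t-1})$.
\item Compress $(B,z)$ against $H_t$, and output \eqref{eq:output}.
\end{enumerate}
\end{algo}

All matrices can be computed offline. The online work is then the update of $z$,
whose cost does not depend on $n$.

\section{Properties of the optimal recursive approximation}\label{s:prop}

\subsection{Interpretation of the retained directions}
At $t=1$ we have $BB^\top=H_1$ before compression, so the slack is
$\theta(I+H_1)$. The nonzero eigenvalues of \eqref{eq:eig} are then
$(1+\theta)\delta_{1,i}^2/(\theta(1+\delta_{1,i}^2))$, and compression keeps the
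eigendirections of $H_1$ with $\delta_{1,i}^2\ge\theta$. This is the
approximation of \cite{spantini}.

At later times the two differ. The slack measures, direction by direction, how
much more information may be lost before the tolerance is violated. Each
discarded statistic reduces it, while an exact Kalman step keeps it positive
definite. The eigenproblem \eqref{eq:eig} ranks the available statistics by the
share of the remaining slack that their removal would consume. A very weak
observation is therefore retained if many similar ones have already been
dropped.

\subsection{Comparison with repeated truncation}
Repeated truncation keeps the leading eigenvectors of $BB^\top$ after each step.
This is the optimal approximation of the distribution currently held by the
filter, but it takes no account of the distance between that distribution and
the exact one. Solonen et al.~\cite{solonen} reported poor and even divergent
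results with a related local truncation, and pointed out that directions
discarded at one time may matter later. Example~1 in Section~\ref{s:ex} shows
that increasing the rank does not give a uniform remedy.

\subsection{Connection with Hankel-norm approximation}\label{s:hankel}
Theorem~\ref{thm:opt} has the form of the Adamjan--Arov--Krein theorem
\cite{aak,glover}, in which the order needed to approximate a system equals the
number of Hankel singular values above the tolerance. Dewilde and van der Veen
\cite{dewilde} extended that theorem to time-varying systems, and Treil and
Volberg \cite{treil} to weighted norms. Our inertia argument
(Lemma~\ref{lem:compress}) belongs to this tradition, and Theorem~\ref{thm:opt}
should be seen as its Bayesian counterpart. Here the input is the correlated
data sequence, the error is weighted by the posterior precision, and the
approximant is itself an exact posterior. For what follows, the useful feature
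of \eqref{eq:eig} is that $X$ can be any matrix with positive slack. It need not
be $H_t$.

\section{Matrix-free approximation of the filtering distribution}\label{s:free}

We now suppose that $H_t$ is too expensive to compute, and that $A_t$ is
available only through its action on vectors. We call one such product a
\emph{model run}. In the original coordinates it consists of a product with
$L_{t-1}$, a product with $F_t$, and a solve with $L_t$. The factors $L_t$ and
the observation matrices are treated as given. For a stationary prior, all the
$L_t$ are one fixed matrix.

\subsection{A randomized surrogate for the Hessian}
We replace $H_t$ in Algorithm~\ref{alg:opt} by a random low-rank matrix $\Ht_t$.
It follows the exact recursion \eqref{eq:riccati}, except that weak components
are randomly either deleted or strengthened. This rounding must keep the slack
positive, and it must not increase the expectation of $(I+\Ht_t)^{-1}$.

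Given $C\succeq0$ and $S\succ0$, set $M=(S^{-1}+\theta^{-1}I)^{-1}$ and
diagonalize the pencil $(C,M)$:
\[
 M=\sum_{i=1}^nc_ic_i^\top,\qquad C=\sum_{i=1}^na_i\,c_ic_i^\top,\qquad
 a_1\ge\dots\ge a_n\ge0 .
\]
The \emph{rounding of $C$ within $S$} is the random matrix
\begin{equation}\label{eq:round}
 C'=\sum_i\xi_i\,c_ic_i^\top,\qquad
 \begin{cases}
  \xi_i=a_i&\text{if }(1+\theta)a_i\ge1,\\
  \xi_i\sim\mathrm{Bernoulli}\big((1+\theta)a_i\big)&\text{otherwise},
 \end{cases}
\end{equation}
with independent Bernoulli variables. The factor $1+\theta$ offsets the
convexity of matrix inversion.

That factor also inflates the surrogate. If we rounded all of $\Ht_t$ at every
step, the same information could be inflated again and again. We therefore round
only the contribution of a recent block of observations, and choose the blocks
by a binary counter. Each observation then lies in at most
$J=\lfloor\log_2N\rfloor+1$ blocks. The bookkeeping uses a list of matrices
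$C_1\succeq\dots\succeq C_p\succeq0$, each a perturbed copy of the recursion
\eqref{eq:riccati} started from zero at a different time. Let $\nu(t)$ be the
largest integer $j$ such that $2^j$ divides $t$.

\begin{algo}[Matrix-free filter]\label{alg:free}
Start with $B$, $z$, and the list empty. For $t=1,2,\dots$:
\begin{enumerate}
\item Assimilate by \eqref{eq:assim}.
\item Append the zero matrix to the list, apply $\Rc_t$ to every entry, and
delete the last $\nu(t)$ entries. Call the result $C_1,\dots,C_p$.
\item Let $C'$ be the rounding of $C_p$ within $S(B,C_1)$. Add
$\Delta_t=C'-C_p$ to every entry of the list.
\item Set $\Ht_t=C_1$, compress $(B,z)$ against $\Ht_t$, and output
\eqref{eq:output}.
\end{enumerate}
\end{algo}

The random choices are independent of the states and the data. The surrogate
only decides which statistics to keep, so the information added by rounding
never enters the reported posterior.

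\subsection{Optimality results}
From here on, $\E$ denotes expectation over the random choices of the algorithm.

\begin{theorem}[Matrix-free filtering]\label{thm:main}
Let $0<\theta\le1$, $J=\lfloor\log_2N\rfloor+1$, and
$d=\max_{t\le N}d_\theta(H_t)$. For every model \eqref{eq:model} and every
outcome of its random choices, Algorithm~\ref{alg:free} is a recursive filter.
Moreover, for every $t\le N$:
\begin{itemize}
\item[(i)] Its error covariance and excess risk satisfy
\begin{equation}\label{eq:main}
 \E\,\Gh_t\preceq(1+\theta)\,\Gamma_t,\qquad
 \E\,\Ec_t\le\theta\,d_\theta(H_t).
\end{equation}
\item[(ii)] Its memory dimension satisfies
$\E\,k_t\le(1+\theta)^Jd_\theta(H_t)$.
\item[(iii)] The expected number of model runs at step $t$ is at most
$9J(1+\theta)^Jd$. If $\theta\le1/J$, it is at most $25Jd$.
\end{itemize}
\end{theorem}

The algorithm needs to know neither $d$ nor $N$. If $N$ is known and
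$\theta>1/J$, one can run it with tolerance $1/J$. Since
$d_{1/J}\le\theta J\,d_\theta$, this gives \eqref{eq:main} with at most
$25\theta J^2d$ expected runs per step. In terms of the static benchmark,
Corollary~\ref{cor:risk} yields the following: if $0<\epsilon_r\le r/J$, then
$50rJ$ expected model runs per step suffice to keep the expected excess risk
at most $2\epsilon_r$ at all times.

\begin{remark}
Suppose that step $t$ uses $k$ model runs and that $y_t$ has $m$ components, and
put $q=k+m$. All the $n\times n$ matrices in that step are multiples of the
identity outside a common subspace of dimension at most $q$. The remaining work
is therefore $O(nq^2+Jq^3)$, and the storage is $O(nq+Jq^2)$.
\end{remark}

\begin{remark}
Since $\Gh_t\succeq\Gamma_t$ for every outcome, Markov's inequality applies to
the excess variance. For fixed $t$, $v$, and $\alpha\in(0,1)$, we have
$v^\top\Gh_tv\le(1+\theta/\alpha)\,v^\top\Gamma_tv$ with probability at least
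$1-\alpha$.
\end{remark}

For the lower bounds we allow a much wider class of methods. A \emph{black-box
method} knows the matrices $G_t$ and a fixed data record, and has unlimited
memory and computing power. It learns about $A_t$ only through products with
$A_t$ or $A_t^\top$, which it may request adaptively and in any order. Both
kinds count as runs of $A_t$. The method outputs a matrix $\Gh_N$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $0<\theta\le1$.
\begin{itemize}
\item[(i)] Suppose that a deterministic black-box method makes fewer than $n/2$
runs of each $A_t$. Then there are two models, both with
$\max_td_\theta(H_t)\le2$, on which it gives the same output, and a unit vector
$v$ for which the two values of $v^\top\Gamma_Nv$ are
\[
 (1+\theta/n)^{-1}\qquad\text{and}\qquad(1+N\theta/n)^{-1}.
\]
\item[(ii)] Suppose that on every model a randomized black-box method satisfies
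$\Gh_N\succeq\Gamma_N$ for all outcomes and $\E\,\Gh_N\preceq2\Gamma_N$. Then for
each integer $d\le n$ there is a model with $\max_td_\theta(H_t)=d$ on which it
makes, in expectation, at least $d/2$ runs of each of $A_2,\dots,A_N$.
\end{itemize}
\end{theorem}

For example, take $N=n^3$ and $\theta=1/J$. On models with $d\le2$,
Algorithm~\ref{alg:free} needs $O(\log n)$ runs per step. A deterministic method
with fewer than $n/2$ runs per step misjudges some posterior variance by a
factor of order at least $n/\sqrt{\log n}$ on one such model.

The results extend to smoothing through the two-filter formula \cite{fraser}.
Read backward in time, \eqref{eq:model} is a model of the same form with
transition matrices $A_t^\top$, so either algorithm applies to it. Its cost is
governed by the spectra of that reversed model.

\begin{corollary}[Smoothing]\label{cor:smooth}
Let $t<N$. Run Algorithm~\ref{alg:opt} or~\ref{alg:free} forward on
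$y_1,\dots,y_t$ and, independently, backward on $y_N,\dots,y_{t+1}$. The
covariance $\Gh_{t\mid N}$ of $x_t$ given the two memories satisfies
$\E\,\Gh_{t\mid N}\preceq(1+\theta)^2\,\mathrm{Cov}(x_t\mid y_{1:N})$.
\end{corollary}

\subsection{Connection with streaming algorithms}\label{s:stream}
When $A_t=I$, the matrix $H_t$ is a running sum, and approximating it in small
space is the problem solved by frequent directions \cite{liberty} and online row
sampling \cite{cohen}. General dynamics also delete information, and they do so
through the nonlinear map \eqref{eq:riccati}.

Several ingredients of Algorithm~\ref{alg:free} have precedents. The binary
counter is the logarithmic method of Bentley and Saxe \cite{bentley}. Unbiased
random rounding of singular values appears in \cite{benzing}. Sampling according
to the distance from a matrix barrier is used in \cite{cohen}, following
\cite{bss}. The monotonicity, contraction, and concavity properties of the
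Riccati map are classical \cite{bougerol,sinopoli}, and inflation is used in
\cite{majda1} to offset a Jensen bias. The new point is the way they are
coupled: a random surrogate steers an exact Bayesian compression through the
slack. This reduces the error analysis to two inequalities between expectations,
in which no stability constant appears.

\section{Examples}\label{s:ex}

\subsection{Example 1: A weak persistent signal}
Let $k\ge2$, $n=k+1$, and $A_t=I$. At $t=1$, observe each of the first $k$
coordinates with precision $\theta/k$. At each later time, observe the last
coordinate with precision $a<\theta/k$. Then
\[
 H_t=\mathrm{diag}\{\theta/k,\dots,\theta/k,\,(t-1)a\},\qquad
 r_\theta(H_t)\le1,\qquad d_\theta(H_t)\le2 .
\]
Repeated truncation to rank $k$ keeps the first $k$ coordinates forever. Its
error variance in the last coordinate remains one, while the Kalman variance
tends to zero. Algorithm~\ref{alg:opt} discards everything until
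$(t-1)a\ge\theta$, and from then on keeps the sum of the observations. Its
memory has dimension at most one, and the precision it loses in each coordinate
is less than $\theta$.

\subsection{Example 2: Stochastic heat equation}
Suppose that $A_t=A$ is symmetric with spectrum in $[0,1]$, and that
$G_t=G\in\R^{m\times n}$. This describes a discretized heat equation, driven by
white noise, started in equilibrium, and observed by $m$ fixed sensors. We bound
$d$ by a standard argument for the decay of Gramians (cf.~\cite{penzl}).

Taking $v=0$ in \eqref{eq:var} below gives
$H_t\preceq\sum_{j<N}A^jG^\top GA^j$. Let $\ell$ be the least positive integer
with $4^{\ell-1}\ge N\|G\|_F^2/\theta$, and put $K=\lceil\log_2(N\ell)\rceil$.
Write the eigenvalues of $A$ as $e^{-s}$, and cut the range $s\in[0,\infty]$ at
the points $2^i/N$, $0\le i\le K$. On each of the $K+2$ pieces, and for each
$j<N$, the function $e^{-js}$ is within $2^{1-\ell}$ of a polynomial in $s$ of
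degree less than $\ell$. On the first piece, use the Taylor expansion at zero.
On a piece $[\sigma,2\sigma]$, use the expansion at $2\sigma$, whose remainder is
at most $\sum_{i\ge\ell}2^{-i}e^{-2j\sigma}(2j\sigma)^i/i!\le2^{-\ell}$. On the
last piece, use a constant.

Hence one subspace of dimension at most $m\ell(K+2)$ contains the columns of
every $A^jG^\top$, up to a Frobenius error of $2^{1-\ell}\|G\|_F$. Inserting its
projector in \eqref{eq:dvar} below gives
\[
 d\le m\ell(K+2)+1 .
\]
The cost of Algorithm~\ref{alg:free} is thus $m$ times a polylogarithmic factor.
It depends on the mesh only through $\|G\|_F$, and not at all on the decay rate
of the slowest mode.

\section{Conclusions}\label{s:concl}
We have shown that the spectrum which governs the approximation of a single
linear Gaussian posterior also governs sequential inference. The smallest memory
that keeps a filter within a factor $1+\theta$ of the Kalman filter equals the
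static rank, at all times at once. With randomization, this accuracy can be
reached using a number of model runs proportional to the effective rank, up to
logarithmic factors in the horizon. Without randomization it cannot.

Some questions remain. We do not know whether the factor $\log N$ in
Theorem~\ref{thm:main} is needed. That theorem also presupposes access to the
prior factors $L_t$, which may be costly for a general nonstationary prior. Our
analysis is in exact arithmetic, and we have not studied the algorithms
numerically. Finally, the matrices $A_t$ and $G_t$ may not depend on the
filter's random choices, so the results do not directly cover extended Kalman
filters for nonlinear models.

\appendix
\section{Technical results}\label{s:proofs}

We begin with the properties of the map \eqref{eq:riccati} that we need.
Monotonicity and concavity refer to the Loewner order. Let
$D_t=(I-A_t^\top A_t)^{1/2}$.

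\begin{lemma}[Riccati map]\label{lem:ric}
Let $H,H'\succeq0$.
\begin{itemize}
\item[(i)] If $H=BB^\top$ and $W=I+B^\top D_t^2B$, then
$\Rc_t(H)=A_tBW^{-1}B^\top A_t^\top+G_t^\top G_t$. Moreover,
\begin{equation}\label{eq:var}
 w^\top\Rc_t(H)\,w=\|G_tw\|^2+
 \min_v\left\{\|v\|^2+\|A_t^\top w+D_tv\|_H^2\right\}.
\end{equation}
In particular, $\Rc_t(H)\succeq0$ and $\Rc_t$ is monotone.
\item[(ii)] $\rank(\Rc_t(H')-\Rc_t(H))\le\rank(H'-H)$.
\item[(iii)] If $I+H'\prec(1+\theta)(I+H)$, then
$I+\Rc_t(H')\prec(1+\theta)(I+\Rc_t(H))$.
\item[(iv)] For $X\succeq0$, the map $f_X(P)=(P^{-1}+X)^{-1}$ is monotone and
concave on $P\succ0$, and $f_X(cP)\preceq cf_X(P)$ for $c\ge1$. The map taking
$(I+H)^{-1}$ to $(I+\Rc_t(H))^{-1}$ is monotone and concave.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $t$ and put $Q=I-AA^\top$.

(i) The matrix inverted in \eqref{eq:riccati} equals
$I-AB(I+B^\top B)^{-1}B^\top A^\top$. By Woodbury's identity its inverse is
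$I+ABW^{-1}B^\top A^\top$. For any vector $b$ and matrix $Z$,
\begin{equation}\label{eq:ls}
 \min_v\{\|v\|^2+\|b+Zv\|^2\}=b^\top(I+ZZ^\top)^{-1}b .
\end{equation}
Taking $b=B^\top A^\top w$ and $Z=B^\top D$ gives \eqref{eq:var}.

(ii) Inversion preserves the rank of a difference, because
$P^{-1}-P'^{-1}=P^{-1}(P'-P)P'^{-1}$. The map $P\mapsto APA^\top+Q$ does not
increase it, and neither does the addition of a fixed matrix.

(iii) Let $P=(I+H)^{-1}$ and $P'=(I+H')^{-1}$. By hypothesis,
$(1+\theta)P'-P\succeq cI$ for some $c\in(0,\theta]$. Therefore
\[
 (1+\theta)(AP'A^\top+Q)-(APA^\top+Q)\succeq cAA^\top+\theta Q\succeq cI .
\]
Invert this inequality and add $G^\top G\preceq(1+\theta)G^\top G$.

(iv) Formula \eqref{eq:ls} with $b=P^{1/2}w$ and $Z=P^{1/2}X^{1/2}$ gives
\[
 w^\top f_X(P)\,w=\min_v\{\|v\|^2+\|w+X^{1/2}v\|_P^2\}.
\]
Each function in the minimum is affine and monotone in $P$, with a nonnegative
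constant term. This proves the claims about $f_X$. The last map in the statement
is $P\mapsto f_{G^\top G}(APA^\top+Q)$.
\end{proof}

Call a pair $(B,z)$, with $B$ nonrandom, \emph{consistent at time $t$} if $z$ is
a linear function of $y_{1:t}$ and $z-B^\top x_t$ is a standard Gaussian vector
independent of $x_t$. In that case Bayes' rule shows that \eqref{eq:output} is
the distribution of $x_t$ given $z$. The empty pair is consistent at time zero.

\begin{lemma}[Consistency]\label{lem:cons}
Assimilation takes a pair consistent at time $t-1$ to one consistent at time
$t$, and replaces $BB^\top$ by $\Rc_t(BB^\top)$. If $(B,z)$ is consistent and
$U^\top U=I$, then $(BU,U^\top z)$ is consistent.
\end{lemma}

\begin{proof}
The vector $\zeta=x_{t-1}-A_t^\top x_t$ is uncorrelated with $x_t$, hence
independent of it, and has covariance $D_t^2$. The vector $e=z-B^\top x_{t-1}$
is independent of $(x_{t-1},\eta_t)$, hence of $(x_t,\zeta)$. Thus
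\[
 z=(A_tB)^\top x_t+(B^\top\zeta+e),
\]
where the last term is independent of $x_t$ and has covariance $W$. Since
$\varepsilon_t$ is independent of all these variables, the pair
\eqref{eq:assim} is consistent. The statement about $BB^\top$ is
Lemma~\ref{lem:ric}(i). Finally, $U^\top$ maps standard Gaussian vectors to
standard Gaussian vectors.
\end{proof}

The next lemma shows that the dimension left after compression depends only on
$X$. In particular, it does not depend on how much slack has already been used.

\begin{lemma}[Compression]\label{lem:compress}
Let $S=S(B,X)\succ0$, and let $U$ be defined by \eqref{eq:eig}. Then
$S(BU,X)\succ0$, and $U$ has exactly $r_\theta(X)$ columns.
\end{lemma}

\begin{proof}
Let $Z=\sqrt{1+\theta}\,S^{-1/2}B$, so that \eqref{eq:eig} equals $Z^\top Z$.
Let $U_\perp$ contain its remaining eigenvectors. Then $\|ZU_\perp\|<1$, and
\[
 S(BU,X)=S-(1+\theta)BU_\perp U_\perp^\top B^\top
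 =S^{1/2}\left(I-ZU_\perp U_\perp^\top Z^\top\right)S^{1/2}\succ0 .
\]
The number of columns of $U$ is the number of nonnegative eigenvalues of
$ZZ^\top-I$. By \eqref{eq:slack},
\[
 S^{1/2}(ZZ^\top-I)S^{1/2}=(1+\theta)BB^\top-S=X-\theta I .
\]
Sylvester's law of inertia shows that this number is $r_\theta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(i) At time zero the slack is $\theta I$. If $S(B,H_{t-1})\succ0$ at the end of
step $t-1$, then $S(B,H_t)\succ0$ after assimilation, by
Lemmas~\ref{lem:cons} and~\ref{lem:ric}(iii). By Lemma~\ref{lem:compress}, the
same holds after compression, and $k_t=r_\theta(H_t)$. The update of $z$ is
linear with data-independent matrices, and the pair stays consistent. So the
algorithm is a recursive filter with $\Gh_t=(I+BB^\top)^{-1}$. Positivity of the
slack is equivalent to $\Gh_t\prec(1+\theta)\Gamma_t$.

(ii) Suppose that $I-KK^\top\prec(1+\theta)\Gamma_t$ with $\rank K\le k$. Then
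$v^\top\Gamma_tv>\|v\|^2/(1+\theta)$ for all nonzero $v$ in $\ker K^\top$, which
has codimension at most $k$. Hence at most $k$ eigenvalues of $\Gamma_t$ are less
than or equal to $1/(1+\theta)$. That is, $r_\theta(H_t)\le k$.

(iii) The matrix $\Gamma_t^{-1/2}\Gh_t\Gamma_t^{-1/2}$ is bounded above by
$(1+\theta)I$. Since $\Gh_t\preceq I$, it is also bounded above by $I+H_t$. Its
$i$th eigenvalue is therefore at most $1+\min\{\theta,\delta_{t,i}^2\}$. Now sum
over $i$ and use \eqref{eq:risk}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
We have $r_\theta(H_t)\le d_\theta(H_t)\le r+\epsilon_r/\theta=2r$. Apply parts
(i) and (iii) of Theorem~\ref{thm:opt}.
\end{proof}

We turn to Algorithm~\ref{alg:free}. Eigenvectors are chosen by any fixed rule,
so the algorithm has finitely many outcomes and all expectations exist. We will
use the formula
\begin{equation}\label{eq:dvar}
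 d_\theta(X)=\min_{0\preceq P\preceq I}
 \left\{\tr P+\theta^{-1}\tr\big((I-P)X\big)\right\},
\end{equation}
which is checked in an eigenbasis of $X$. It shows that $d_\theta$ is monotone
and concave, and that $d_\theta(cX)\le c\,d_\theta(X)$ for $c\ge1$.

\begin{lemma}[Rounding]\label{lem:round}
Let $0<\theta\le1$, $0\preceq C\preceq X$, and $S=S(B,X)\succ0$. Let $C'$ be the
rounding of $C$ within $S$, and let $\Delta=C'-C$. Then:
\begin{itemize}
\item[(i)] $S(B,X+\Delta)\succ0$ for every outcome;
\item[(ii)] $\E\,(I+X+\Delta)^{-1}\preceq(I+X)^{-1}$;
\item[(iii)] $\E\,\Delta\preceq\theta C$;
\item[(iv)] $\E\rank C'\le8\,d_\theta(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
By its definition, $M\prec S$ and $M\prec\theta I$. In particular,
$\|c_i\|^2\le\theta$.

(i) Since $\xi_i-a_i\le1$, we have $\Delta\preceq M\prec S$, and
$S(B,X+\Delta)=S-\Delta$.

(ii) Let $\xi_i$ be one of the Bernoulli coefficients, let $P\succeq I$ be
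fixed, and put $s=c_i^\top P^{-1}c_i\le\theta$. For $b\ge0$,
\[
 (P+b\,c_ic_i^\top)^{-1}=P^{-1}-\frac{b}{1+bs}\,P^{-1}c_ic_i^\top P^{-1}.
\]
Because
\[
 \E\,\frac{\xi_i}{1+\xi_is}=\frac{(1+\theta)a_i}{1+s}\ge a_i\ge\frac{a_i}{1+a_is},
\]
we obtain $\E\,(P+\xi_ic_ic_i^\top)^{-1}\preceq(P+a_ic_ic_i^\top)^{-1}$. Now
write
\[
 I+X+\Delta=I+(X-C)+\sum_i\xi_ic_ic_i^\top
\]
and replace the Bernoulli coefficients by the $a_i$ one at a time, conditioning
on the others. At each replacement, the sum $P$ of the remaining terms satisfies
$P\succeq I$, so the expected inverse does not decrease. The final matrix is
$I+X$.

(iii) This follows from $\E\,\xi_i\le(1+\theta)a_i$.

(iv) Let $\ell$ be the number of eigenvalues of $X$ that exceed $\theta/2$, so
that $\ell\le2d_\theta(X)$. Since $S\succeq\theta I-X$, at most $\ell$
eigenvalues of $S$ are below $\theta/2$. Hence $M^{-1}\preceq(3/\theta)I+Y$ for
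some $Y\succeq0$ of rank at most $\ell$. The $a_i$ are the eigenvalues of
\[
 C^{1/2}M^{-1}C^{1/2}\preceq(3/\theta)\,C+C^{1/2}YC^{1/2}.
\]
Weyl's inequality gives
$a_{\ell+i}\le3\lambda_i(C)/\theta\le3\lambda_i(X)/\theta$. Therefore
\[
 \E\rank C'=\sum_i\min\{1,(1+\theta)a_i\}
 \le\ell+\sum_i\min\{1,6\lambda_i(X)/\theta\}\le8\,d_\theta(X).\qedhere
\]
\end{proof}

Let $X_t$ and $Y_t$ denote the first and last entries of the list just before
the rounding at step $t$. Thus $X_t=\Rc_t(\Ht_{t-1})$, with $\Ht_0=0$, and
$\Ht_t=X_t+\Delta_t$. Let $\rho_t=\rank(Y_t+\Delta_t)$ be the rank of the
rounded matrix. Define the blocks
\[
 I_t=\{t-2^{\nu(t)}+1,\dots,t\}.
\]
If $t=2^{j_1}+\dots+2^{j_p}$ with $j_1>\dots>j_p$, put $t_0=0$ and
$t_i=2^{j_1}+\dots+2^{j_i}$. Then $p\le J$, and we have the disjoint unions
\begin{equation}\label{eq:blocks}
 \{1,\dots,t\}=\bigcup_{i=1}^pI_{t_i},\qquad
 I_t=\{t\}\cup\bigcup_{0\le j<\nu(t)}I_{t-2^j},
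\end{equation}
where $\nu(t-2^j)=j$ in the second union.

\begin{lemma}[Structure of the list]\label{lem:list}
Algorithm~\ref{alg:free} is well defined. For every outcome, the following hold
at the end of step $t$:
\begin{itemize}
\item[(i)] The list has $p$ entries, and entry $i$ was appended at step
$t_{i-1}+1$. In particular, the first entry was appended at step one, and the
last at the first step of $I_t$.
\item[(ii)] $C_1\succeq\dots\succeq C_p\succeq0$, $S(B,\Ht_t)\succ0$, and
$k_t=r_\theta(\Ht_t)$.
\item[(iii)] $\rank\Ht_t\le\rho_{t_1}+\dots+\rho_{t_p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use induction. The binary expansion of $t-1$ consists of
$2^{j_1},\dots,2^{j_{p-1}}$ followed by $\nu(t)$ smaller powers of two. After the
zero matrix is appended there are $p+\nu(t)$ entries, and the first $p$ were
appended at steps $t_0+1,\dots,t_{p-1}+1$. These are the entries that are kept.

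(ii) We again use induction. Appending zero, applying the monotone map $\Rc_t$,
and deleting entries all preserve the ordering and positivity of the list. By
Lemma~\ref{lem:ric}(iii), $S(B,X_t)\succ0$ after assimilation. So
Lemma~\ref{lem:round} applies with $C=Y_t$ and $X=X_t$. Adding $\Delta_t$ leaves
the differences between entries unchanged and turns the last entry into
$C'\succeq0$. The remaining claims follow from Lemmas~\ref{lem:round}(i)
and~\ref{lem:compress}.

(iii) Let $i<p$. At the end of step $t_i$, entry $i$ was last and had rank
$\rho_{t_i}$. Entry $i+1$ was then appended as the zero matrix. Since that time,
the two entries have undergone the same maps $\Rc_s$ and the same additions
$\Delta_s$. By Lemma~\ref{lem:ric}(ii), $\rank(C_i-C_{i+1})\le\rho_{t_i}$. Also
$\rank C_p=\rho_{t_p}$. Now write $C_1=C_p+\sum_{i<p}(C_i-C_{i+1})$.
\end{proof}

The following lemma is the reason for the binary counter. It bounds the total
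inflation of the surrogate by testing the random recursion along one
deterministic path.

\begin{lemma}[Growth of the surrogate]\label{lem:growth}
For $t\le N$, both $\E X_t$ and $\E\Ht_t$ are bounded above by
$(1+\theta)^JH_t$.
\end{lemma}

\begin{proof}
Fix $t$ and a vector $w_t$. For $s=t,t-1,\dots,1$, let $v_s$ attain the minimum
in \eqref{eq:var} for $w_s^\top\Rc_s(H_{s-1})w_s$, and set
\[
 w_{s-1}=A_s^\top w_s+D_sv_s,\qquad q_s=\|G_sw_s\|^2+\|v_s\|^2\ge0 .
\]
These quantities are not random, and $w_t^\top H_tw_t=\sum_{s\le t}q_s$. Using
$v_s$ as a trial vector in \eqref{eq:var} gives
\begin{equation}\label{eq:trial}
 w_s^\top\Rc_s(H)\,w_s\le q_s+w_{s-1}^\top Hw_{s-1}
 \qquad\text{for every }H\succeq0 .
\end{equation}
Put $e_s=\E\,w_s^\top\Delta_sw_s$ and $\sigma_u=\sum_{s\in I_u}(q_s+e_s)$ for
$u\le t$. We claim that
\begin{equation}\label{eq:claim}
 \sigma_u\le(1+\theta)^{\nu(u)+1}\sum_{s\in I_u}q_s .
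\end{equation}

By Lemma~\ref{lem:list}(i), the matrix $Y_u$ is obtained from zero by applying
$\Rc_s$ and then adding $\Delta_s$ for each $s\in I_u$ in turn, omitting the
final addition. All intermediate matrices are positive semidefinite. Iterating
\eqref{eq:trial} and taking expectations gives
\[
 \E\,w_u^\top Y_uw_u\le\sigma_u-e_u .
\]
Lemma~\ref{lem:round}(iii), applied conditionally on the earlier steps, gives
$e_u\le\theta\,\E\,w_u^\top Y_uw_u$. Combining these with \eqref{eq:blocks},
\[
 \sigma_u\le(1+\theta)(\sigma_u-e_u)
 =(1+\theta)\Big(q_u+\sum_{0\le j<\nu(u)}\sigma_{u-2^j}\Big).
\]
Induction on $\nu(u)$ proves \eqref{eq:claim}.

Since $\nu(u)+1\le J$, the first union in \eqref{eq:blocks} now gives
\[
 \sum_{s\le u}(q_s+e_s)\le(1+\theta)^J\sum_{s\le u}q_s
 \qquad\text{for every }u\le t .
\]
Iterating \eqref{eq:trial} for the first entry of the list yields
\[
 \E\,w_t^\top\Ht_tw_t\le\sum_{s\le t}(q_s+e_s),\qquad
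 \E\,w_t^\top X_tw_t\le q_t+\sum_{s\le t-1}(q_s+e_s).
\]
Both right-hand sides are at most $(1+\theta)^Jw_t^\top H_tw_t$, and $w_t$ was
arbitrary.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a fixed outcome of the random choices, the matrices in the algorithm are
nonrandom and independent of the data. By Lemma~\ref{lem:cons}, the algorithm is
then a recursive filter with output \eqref{eq:output}.

(i) Let $P_t=(I+\Ht_t)^{-1}$, and let $\mathcal K_t$ be the monotone concave map
of Lemma~\ref{lem:ric}(iv). Thus $(I+X_t)^{-1}=\mathcal K_t(P_{t-1})$ and
$\Gamma_t=\mathcal K_t(\Gamma_{t-1})$. We have $P_0=\Gamma_0$. If
$\E P_{t-1}\preceq\Gamma_{t-1}$, then Lemma~\ref{lem:round}(ii) and Jensen's
inequality give
\[
 \E P_t\preceq\E\,\mathcal K_t(P_{t-1})\preceq\mathcal K_t(\E P_{t-1})
 \preceq\mathcal K_t(\Gamma_{t-1})=\Gamma_t .
\]
So $\E P_t\preceq\Gamma_t$ for all $t$. By Lemma~\ref{lem:list}(ii),
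$\Gh_t\prec(1+\theta)P_t$ for every outcome. This proves the first inequality in
\eqref{eq:main}. The second follows as in Theorem~\ref{thm:opt}(iii), with
$\E\,\Gh_t$ in place of $\Gh_t$.

(ii) By Lemma~\ref{lem:list}(ii), formula \eqref{eq:dvar}, and
Lemma~\ref{lem:growth},
\[
 \E\,k_t\le\E\,d_\theta(\Ht_t)\le d_\theta(\E\Ht_t)
 \le(1+\theta)^Jd_\theta(H_t).
\]

(iii) In the same way, Lemma~\ref{lem:round}(iv) gives
$\E\,\rho_s\le8\,\E\,d_\theta(X_s)\le8(1+\theta)^Jd$ for all $s\le N$. At the
start of step $t$, every entry of the list lies between zero and $\Ht_{t-1}$, so
its range is contained in that of $\Ht_{t-1}$. By Lemma~\ref{lem:ric}(i), the
step can be carried out once $A_t$ has been applied to a basis of this range and
to the columns of $B$. This takes at most $\rank\Ht_{t-1}+k_{t-1}$ runs. By
Lemma~\ref{lem:list}(iii) and part (ii), the expected number is at most
\[
 (8J+1)(1+\theta)^Jd\le9J(1+\theta)^Jd .
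\]
If $\theta\le1/J$, then $9(1+\theta)^J\le9e<25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $a=\theta/n$ and $G_t=\sqrt a\,I$. In the first model, take $A_t=0$, so
that $H_t=aI$. Run the method on this model, and let $V_t$ be the span of the
vectors to which it applies $A_t$ or $A_t^\top$. Put $V_0=V_{N+1}=\{0\}$. Since
$\dim V_t<n/2$, there are unit vectors $v_t\perp V_t+V_{t+1}$ for
$t=0,\dots,N$.

In the second model, take $A_t=v_tv_{t-1}^\top$. Both $A_t$ and $A_t^\top$ vanish
on $V_t$. The method therefore makes the same requests, receives the same
answers, and gives the same output. If $Hv_{t-1}=hv_{t-1}$, then
\eqref{eq:riccati} gives $\Rc_t(H)=h\,v_tv_t^\top+aI$. By induction,
\[
 H_t=aI+(t-1)a\,v_tv_t^\top .
\]
In both models $d_\theta(H_t)\le1+(n-1)a/\theta\le2$. The vector $v=v_N$ has the
stated variances.

(ii) Let $P$ be an orthogonal projector of rank $d$. Take $A_t=I$,
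$G_1=\sqrt3\,P$, and $G_t=0$ for $t\ge2$. Then $H_t=3P$ and $d_\theta(H_t)=d$.
Fix $t\ge2$ and an outcome of the method's random choices. Let $\Pi$ be the
orthogonal projector onto the span of the vectors to which it applies $A_t$ or
$A_t^\top$.

Replacing $A_t$ by $\Pi$ changes none of the answers, and hence does not change
the output for this outcome. In the modified model, the final covariance is
$\Pi\Gamma_1\Pi+I-\Pi\succeq I-\Pi$. By the first hypothesis,
$\Gh_N\succeq I-\Pi$. By the second,
\[
 d-\E\tr(P\Pi)\le\E\tr(P\Gh_N)\le2\tr(P\Gamma_N)=d/2 .
\]
The number of runs of $A_t$ is at least $\rank\Pi\ge\tr(P\Pi)$, which proves the
claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Write the covariance of $x_t$ given $y_{t+1:N}$ as $P_b=(I+H_b)^{-1}$, and its
covariance given the backward memory as
$\widehat P_b=(I+\widehat H_b)^{-1}$. Each is obtained from the corresponding
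covariance of $x_{t+1}$ by the map
$P\mapsto A_{t+1}^\top PA_{t+1}+D_{t+1}^2$. Theorem~\ref{thm:opt}
or~\ref{thm:main} therefore gives $\E\widehat P_b\preceq(1+\theta)P_b$.

Given $x_t$, the records $y_{1:t}$ and $y_{t+1:N}$ are independent, so their
contributions to the precision add. Thus
$\mathrm{Cov}(x_t\mid y_{1:N})=f_{H_t}(P_b)$ and
$\Gh_{t\mid N}=f_{\widehat H_b}(\Gh_t)$. Apply Lemma~\ref{lem:ric}(iv) first to
the forward random choices and then to the backward ones:
\[
 \E\,\Gh_{t\mid N}\preceq(1+\theta)\,\E f_{\widehat H_b}(\Gamma_t)
 =(1+\theta)\,\E f_{H_t}(\widehat P_b)\preceq(1+\theta)^2f_{H_t}(P_b).\qedhere
\]
\end{proof}

\end{document}
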